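# Orthogonal frequency interactions without loss, and the endpoint Cauchy problem for $iu_t+\Delta u=|u|^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao's bilinear Schrödinger estimates lose an $\varepsilon$ in dimensions $d\ge3$, and he conjectured that the loss can be removed. We prove a stronger, scale-invariant inequality and find its best constant. We then determine all Sobolev exponents, endpoints included, for which the time-truncated interaction of three free waves is bounded. Finally, we extend Tao's well-posedness theorem in $H^s(\mathbb R^3)$, $s>-1/4$, to $s=-1/4$ and further to the Besov space $B^{-1/4}_{2,4}(\mathbb R^d)$, $d\le3$. Both Besov indices are optimal.

## 1. Introduction

The Fourier transform is unitary and $\langle x\rangle=(1+|x|^2)^{1/2}$. Implicit constants depend only on the dimension and on fixed exponents.

### 1.1 Previous results

Tao [16] estimated the dyadic blocks of the bilinear $X^{s,b}$ inequalities for the KdV, wave and Schrödinger equations. His bounds are sharp except in the Schrödinger $(++-)$ case with $d\ge3$, which is governed by nearly orthogonal frequencies.

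Let $\|m\|_{[3]}$ be the best constant in
$$\Big|\iint m(\xi,\eta)f(\xi)g(\eta)h(\xi+\eta)\,d\xi\,d\eta\Big|\le \|m\|_{[3]}\|f\|_2\|g\|_2\|h\|_2 .$$
Proposition 10.1 of [16] states that for $R\ge r>0$, $0<\theta\lesssim1$ and $\varepsilon>0$,
$$\big\|1_{|\xi|\sim R}\,1_{|\eta|\sim r}\,1_{\angle(\xi,\eta)=\pi/2+O(\theta)}\big\|_{[3]}\lesssim r^{d/2}\theta^{1/2}\min(1,R\theta/r)^{1/2-\varepsilon}.\tag{1}$$
Tao proved this with $\varepsilon=0$ for $d=2$, and conjectured that $\varepsilon=0$ is admissible in every dimension.

In modulation variables, the $(++-)$ form is
$$\Lambda(f_1,f_2,f_3)=\int f_1(\xi,\lambda_1)f_2(\eta,\lambda_2)f_3(\xi+\eta,\lambda_1+\lambda_2+2\xi\cdot\eta)\,d\xi\,d\eta\,d\lambda_1d\lambda_2 .$$
Let $\mathcal B$ be its norm on $L^2\times L^2\times L^2$ when $f_j(\xi,\lambda)$ is supported in $|\xi|\sim N_j$, $|\lambda|\sim L_j$ and the integral is restricted to $|\xi\cdot\eta|\sim H$. Apart from two cases in which it is already sharp, Proposition 11.2 of [16] reads
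$$\mathcal B\lesssim L_{\min}^{1/2}N_{\max}^{-1/2}N_{\min}^{(d-1)/2}\min(H,L_{\rm med})^{1/2}\min(1,H/N_{\min}^2)^{1/2-\varepsilon}.\tag{2}$$
From this Tao deduced local well-posedness in $H^s(\mathbb R^3)$, $s>-1/4$, for
$$iu_t+\Delta u=|u|^2,\qquad u(0)=u_0.\tag{3}$$
Any nonzero complex coefficient of $|u|^2$ can be normalised to $1$.

The relevant later work is as follows.

* **Localised convolution estimates.** The nonlinear Loomis–Whitney inequality of Bennett–Carbery–Wright [4] and Bejenaru–Herr–Tataru [3] gives loss-free bounds for transversal pieces of surfaces. It is now the standard tool for individual blocks; see [2, §2.2] for $d=3$. Such bounds do not give endpoint summation over scales, nor best constants.
* **The nonlinearities $u^2$ and $\bar u^2$.** Building on Bejenaru's trilinear restriction theorem [1], Bejenaru, Borges and Chan [2] recently proved small-data scattering in $\dot H^{-1/2}(\mathbb R^3)$. They exclude $|u|^2$, for which they quote Tao's range $s>-1/4$.
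* **Well-posedness of (3).** It is known in $H^{-1/4}(\mathbb R^d)$ for $d=1,2$, by Kishimoto [10] and Kishimoto–Tsugawa [12]; see [13, Table 1].
* **Ill-posedness of (3).** For $d\le3$, norm inflation occurs in $H^s$ for $s<-1/4$, and in $B^{-1/4}_{2,q}$ for $q>4$ (Iwabuchi–Uriya [9]; see also [11]).

To my knowledge, this left open $H^{-1/4}(\mathbb R^3)$, as well as $B^{-1/4}_{2,q}(\mathbb R^d)$ for $2<q\le4$ and each $d\le3$.

### 1.2 New results

For $\tau\in\mathbb R$ and $\eta\neq0$, put
$$T_\tau(F,h)(\eta)=\int F(\xi)h(\xi+\eta)\,\delta(\xi\cdot\eta-\tau)\,d\xi=\frac1{|\eta|}\int_{\xi\cdot\eta=\tau}F(\xi)h(\xi+\eta)\,dS(\xi).$$

**Theorem A.** *For $d\ge3$ and every $\tau\in\mathbb R$,*
$$\int_{\mathbb R^d}|T_\tau(F,h)(\eta)|^2\,|\eta|^{3-d}\,d\eta\le\frac{|S^{d-2}|}{2}\int_{\mathbb R^d}\frac{|F(\xi)|^2}{|\xi|}\,d\xi\int_{\mathbb R^d}|h(\zeta)|^2\,d\zeta .\tag{4}$$
*The constant is optimal for every $\tau$. For $\tau=0$, equality holds when $F=h=e^{-|\cdot|^2}$.*

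**Corollary B (Tao's conjecture).** *Estimates (1) and (2) hold with $\varepsilon=0$ in every dimension $d\ge2$.*

By the examples in [16], these bounds are sharp. Theorem A is stronger than the conjecture: summing the conjectured bound over dyadic $r$ gives only an $\ell^1$ sum over scales, whereas (4) gives an $\ell^2$ sum.

A cutoff in time produces the kernel $1/(\xi\cdot\eta)$. The block bounds then diverge logarithmically in $H$, even with $\varepsilon=0$. We remove this divergence by exploiting cancellation.

**Theorem C.** *Let $d\ge2$ and $u_j=e^{it\Delta}f_j$. The inequality*
$$\Big|\int_I\int_{\mathbb R^d}u_1u_2\overline{u_3}\,dx\,dt\Big|\le C\prod_{j=1}^3\|f_j\|_{\dot H^{s_j}}\tag{5}$$
*holds uniformly over all bounded intervals $I$ and all $\hat f_j\in C_c^\infty(\mathbb R^d\setminus\{0\})$ if and only if*
$$s_1+s_2+s_3=\frac d2-2,\qquad s_1,s_2\le\frac{d-3}2,\qquad s_3<\frac d2 .$$

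The point $(-\frac12,-\frac12,\frac12)$ in $d=3$ is the one relevant to [2], where functions more general than free waves are treated. The new content here is the complete range, in particular the boundary $\max(s_1,s_2)=(d-3)/2$.

The spaces in the next statement are defined in Section 4.

**Theorem D.** *Let $d\in\{1,2,3\}$ and $R>0$. There is $T>0$ such that, whenever $\|u_0\|_{B^{-1/4}_{2,4}}\le R$, equation (3) has a solution $u=e^{it\Delta}u_0+w$ on $[-T,T]$, with $w$ unique in $X_T^{-1/10,\,49/100}$. Moreover:*

1. *The map $u_0\mapsto w$ is Lipschitz from this ball into $C([-T,T];H^{-\varepsilon})$ for every $\varepsilon>0$.*
2. *Equation (3) is locally well-posed in $B^{-1/4}_{2,q}(\mathbb R^d)$ for $1\le q\le4$, and in particular in $H^{-1/4}(\mathbb R^3)$.*
3. *If $d=3$ and $u_0\in H^{-1/4}$, then $w\in C([-T,T];L^2)$.*

Together with [9], this shows that for $d\le 3$ equation (3) is locally well-posed in $B^{-1/4}_{2,q}$ **if and only if** $q\le4$.

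**Sources of the methods.** Applying Cauchy–Schwarz on fibres, with equality for Gaussians, follows Foschi [7]. Slicing a bilinear Schrödinger expression by hyperplanes appears in Planchon–Vega [14]. The multiplier bound in Lemma 1 is the classical argument for Hilbert transforms along curves [15]. Writing a solution as a free wave plus a smoother remainder is Bourgain's device [5]. The exponent $q=4$ comes from an almost orthogonality between the outputs of different high frequencies, proved in Lemma 5.

## 2. Proofs of Theorem A and Corollary B

We use the following form of Fubini's theorem. Suppose $\Psi(x,y)$ is smooth, and each of $\nabla_x\Psi$ and $\nabla_y\Psi$ is nonzero almost everywhere on the hypersurface $\{\Psi=0\}$. Then the two iterated integrals of a nonnegative Borel function against $\delta(\Psi)$ agree. Indeed, both equal its integral against $dS/|\nabla\Psi|$.

**Proof of Theorem A.** Cauchy–Schwarz on the hyperplane $\xi\cdot\eta=\tau$ gives
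$$|T_\tau(F,h)(\eta)|^2\le\int|F(\xi)|^2\delta(\xi\cdot\eta-\tau)\,d\xi\;\int|h(\zeta)|^2\delta(\zeta\cdot\eta-|\eta|^2-\tau)\,d\zeta.\tag{6}$$
Multiply by $|\eta|^{3-d}$ and integrate in $\eta$. First exchange the $\xi$ and $\eta$ integrals. Then, for fixed $\xi\ne0$, exchange the $\zeta$ integral with the integral over $\Pi_\xi=\{\eta:\xi\cdot\eta=\tau\}$. In both exchanges the partial gradients vanish only on sets of dimension at most $d$, while the hypersurface has dimension at least $2d-2>d$.

Hence the left side of (4) is at most
$$\iint\frac{|F(\xi)|^2}{|\xi|}|h(\zeta)|^2K(\xi,\zeta)\,d\xi\,d\zeta,\qquad K(\xi,\zeta)=\int_{\Pi_\xi}|\eta|^{3-d}\,\delta(|\eta|^2-\zeta\cdot\eta+\tau)\,dS(\eta).$$

Write $\eta=\tau\xi/|\xi|^2+y$ with $y\in\xi^\perp\cong\mathbb R^{d-1}$, so that $|\eta|\ge|y|$. Let $z$ be the projection of $\zeta/2$ onto $\xi^\perp$. The argument of $\delta$ has the form $|y-z|^2-\kappa$, with $\kappa$ independent of $y$. If $\kappa<0$ then $K=0$, and $\kappa=0$ only for a null set of $\zeta$. If $\kappa=\rho^2$ with $\rho>0$, then
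$$K\le\frac1{2\rho}\int_{|y-z|=\rho}|y|^{3-d}\,dS(y)=\frac{|S^{d-2}|}2\Big(\frac{\rho}{\max(\rho,|z|)}\Big)^{d-3}\le\frac{|S^{d-2}|}2 .\tag{7}$$
The equality is trivial for $d=3$. For $d\ge4$ it is Newton's theorem, because $|y|^{3-d}$ is the Newtonian kernel of $\mathbb R^{d-1}$. This proves (4).

Now let $\tau=0$ and $F=h=e^{-|\cdot|^2}$. For $\xi\perp\eta$ we have $h(\xi+\eta)=e^{-|\eta|^2}F(\xi)$, so (6) is an equality. Also $\eta=y$ and $\rho=|z|$, so both inequalities in (7) are equalities.

By dilation, the best constants at levels $\tau$ and $\epsilon\tau$ coincide for every $\epsilon>0$. Test with these Gaussians, let $\epsilon\to0$, and apply Fatou's lemma. This proves optimality for every $\tau$. ∎

**Proof of Corollary B.** The case $d=2$ is in [16] (see also [6]), so let $d\ge3$. If $f$ is supported in $|\xi|\gtrsim R$ and $g$ in $|\eta|\lesssim r$, Theorem A gives
$$\sup_\tau\iint|f(\xi)g(\eta)h(\xi+\eta)|\,\delta(\xi\cdot\eta-\tau)\,d\xi\,d\eta\lesssim R^{-1/2}r^{(d-3)/2}\|f\|_2\|g\|_2\|h\|_2.\tag{8}$$

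On the support of the multiplier in (1), $|\xi\cdot\eta|\lesssim Rr\theta$. Integrating (8) in $\tau$ bounds the norm by
$$R^{1/2}r^{(d-1)/2}\theta=r^{d/2}\theta^{1/2}(R\theta/r)^{1/2}.$$
For fixed $\xi$, the admissible $\eta$ form a set of measure $O(r^d\theta)$. So Cauchy–Schwarz also gives the bound $r^{d/2}\theta^{1/2}$. This proves (1) with $\varepsilon=0$.

In (2), the $\varepsilon$ matters only when $H\le N_{\min}^2$, so assume this. By symmetry take $N_1\ge N_2$. Since $|\xi|^2+|\eta|^2=|\xi+\eta|^2+O(H)$, we have $N_1\sim N_3\sim N_{\max}$ and $N_2\sim N_{\min}$. Put $\phi_j(\lambda)=\|f_j(\cdot,\lambda)\|_2$. By (8), the restricted form is at most a constant times
$$N_{\max}^{-1/2}N_{\min}^{(d-3)/2}\iiint_{|\lambda_3-\lambda_1-\lambda_2|\lesssim H}\phi_1(\lambda_1)\phi_2(\lambda_2)\phi_3(\lambda_3)\,d\lambda_1d\lambda_2d\lambda_3 .$$
Fix the variable of size $L_{\min}$. Schur's test in the other two variables gives the factor $H^{1/2}\min(H,L_{\rm med})^{1/2}$. Cauchy–Schwarz in the fixed variable then gives $L_{\min}^{1/2}$. The result is (2) with $\varepsilon=0$. ∎

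## 3. Proof of Theorem C

In this section $d\ge2$, and $F,h$ are Schwartz functions. For $\omega\in S^{d-1}$ and $y\in\omega^\perp$, set
$$EF(y,\omega)=\mathrm{p.v.}\int_{\mathbb R} F(y+k\omega)\frac{dk}k .$$

**Lemma 1.** $\displaystyle\int_{S^{d-1}}\int_{\omega^\perp}|EF(y,\omega)|^2\,dy\,d\omega\lesssim\int\frac{|F(\xi)|^2}{|\xi|}\,d\xi.$

*Proof.* Let $\nu$ be the unique $O(d)$-invariant probability measure on orthonormal pairs $(\theta,\omega)$. With $y=r\theta$, the measure $dy\,d\omega$ is a constant multiple of $r^{d-2}dr\,d\nu$. For each pair, define functions on $\mathbb C^*=\mathbb C\setminus\{0\}$ by
$$G(z)=|z|^{\frac{d-1}2}F\big((\operatorname{Re}z)\theta+(\operatorname{Im}z)\omega\big),\qquad \mathcal KG(z)=\mathrm{p.v.}\int \frac{G(z(1+ik))}{|1+ik|^{(d-1)/2}}\frac{dk}k .$$

Rotating a pair within its own plane by an angle $\varphi$ commutes with $O(d)$, and so preserves $\nu$. Averaging over $\varphi$, we see that the two sides of the lemma are constant multiples of
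$$\int\|\mathcal KG\|^2\,d\nu\qquad\text{and}\qquad\int\|G\|^2\,d\nu,$$
where the norms are taken in $L^2(\mathbb C^*,dr\,d\varphi/r)$. It therefore suffices to bound $\mathcal K$ on this space.

The operator $\mathcal K$ is a convolution on the multiplicative group $\mathbb C^*$. Substitute $k=\tan\alpha$, so that $1+ik=e^{i\alpha}/\cos\alpha$, and truncate to $|\alpha|>\epsilon$. The multiplier at the character $re^{i\varphi}\mapsto r^{i\mu}e^{in\varphi}$ is
$$2i\int_\epsilon^{\pi/2}e^{-i\mu\log\cos\alpha}\,\sin(n\alpha)\,\frac{(\cos\alpha)^{(d-3)/2}}{\sin\alpha}\,d\alpha .$$
By Plancherel and Fatou, it is enough to bound this uniformly in $\mu$, $n$ and $\epsilon$.

The last factor differs from $\alpha^{-1}1_{(0,1)}(\alpha)$ by an integrable function, so we replace it by that weight. Put $\alpha_0=\min(1,|\mu|^{-1/2})$.

* For $\alpha<\alpha_0$, the exponential is $1+O(|\mu|\alpha^2)$. The error contributes $O(1)$, and integrals of $\sin(n\alpha)/\alpha$ over intervals are uniformly bounded.
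* The range $\alpha_0<\alpha<1$ is empty unless $|\mu|>1$. There the phases $-\mu\log\cos\alpha\pm n\alpha$ have second derivative at least $|\mu|$ in absolute value. Van der Corput's lemma gives $O(|\mu|^{-1/2}/\alpha_0)=O(1)$. ∎

**Lemma 2.** *Let $P(F,h)(\eta)=\mathrm{p.v.}\displaystyle\int\frac{F(\xi)h(\xi+\eta)}{\xi\cdot\eta}\,d\xi$. Then*
$$\int|P(F,h)(\eta)|^2|\eta|^{3-d}\,d\eta\lesssim\|h\|_2^2\int\frac{|F(\xi)|^2}{|\xi|}\,d\xi .$$

*Proof.* Write $\eta=\rho\omega$, so that $|\eta|^{3-d}d\eta=\rho^2d\rho\,d\omega$. Fix $\omega$. For $y\in\omega^\perp$, define $h_\omega$ and $U_\omega$ by
$$h(y+k\omega)=\frac1{\sqrt{2\pi}}\int e^{-isk}h_\omega(y,s)\,ds,\qquad U_\omega(y,s)=\mathrm{p.v.}\int e^{-isk}F(y+k\omega)\frac{dk}k .$$
The truncations of the last integral are uniformly bounded, because $F$ is Schwartz. By dominated convergence,
$$\rho\,P(F,h)(\rho\omega)=\frac1{\sqrt{2\pi}}\int e^{-is\rho}\int_{\omega^\perp}h_\omega(y,s)U_\omega(y,s)\,dy\,ds .$$

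Let $\check h$ be the inverse Fourier transform of $h$. Plancherel in $y$ gives $\|h_\omega(\cdot,s)\|_2^2=\int_{x\cdot\omega=s}|\check h|^2\,dS$. Plancherel in $\rho$ and Cauchy–Schwarz in $y$ therefore give
$$\int_0^\infty|\rho P(F,h)(\rho\omega)|^2\,d\rho\le\int_{\mathbb R^d}|\check h(x)|^2\,\|U_\omega(\cdot,x\cdot\omega)\|_{L^2(\omega^\perp)}^2\,dx .$$
Now $|U_\omega(y,x\cdot\omega)|=|EF_x(y,\omega)|$, where $F_x(\xi)=e^{-ix\cdot\xi}F(\xi)$. Integrate in $\omega$ and apply Lemma 1 to each $F_x$. Since $|F_x|=|F|$, the claim follows. ∎

**Sufficiency in Theorem C.** For $I=[t_0,t_1]$, the integral in (5) equals
$$(2\pi)^{-d/2}\iint\hat f_1(\xi)\hat f_2(\eta)\overline{\hat f_3(\xi+\eta)}\int_Ie^{2it\xi\cdot\eta}\,dt\,d\xi\,d\eta .\tag{9}$$
Carrying out the time integral, this becomes
$$\frac{(2\pi)^{-d/2}}{2i}\Big[\int\hat u_2(t,\eta)\,P\big(\hat u_1(t),\overline{\hat u_3(t)}\big)(\eta)\,d\eta\Big]_{t=t_0}^{t=t_1}.$$
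Put $\sigma=(d-3)/2$. Lemma 2 proves (5) for $(s_1,s_2,s_3)=(-\frac12,\sigma,0)$.

For general exponents, take homogeneous Littlewood–Paley decompositions $f_j=\sum_{N_j}f_{j,N_j}$. By symmetry it suffices to treat the terms with $N_2\le N_1$. These vanish unless $N_3\lesssim N_1$.

*Terms with $N_3\sim N_1$.* Sum over $N_2\le N_1$ first and apply the case just proved. Since $s_2\le\sigma$,
$$\|f_{2,\le N_1}\|_{\dot H^\sigma}\lesssim N_1^{\sigma-s_2}\|f_2\|_{\dot H^{s_2}} .$$
Also $\sigma-s_2-\frac12=s_1+s_3$. These terms therefore contribute at most a constant times
$$\|f_2\|_{\dot H^{s_2}}\sum_{N_1\sim N_3}N_1^{s_1+s_3}\|f_{1,N_1}\|_2\|f_{3,N_3}\|_2,$$
which is acceptable by Cauchy–Schwarz.

*Terms with $N_3\ll N_1$.* Here $N_1\sim N_2$ and $|\xi\cdot\eta|\sim N_1^2$, so the time integral in (9) is $O(N_1^{-2})$. By Young's inequality, each term is at most a constant times
$$N_1^{-2}N_3^{d/2}\prod_j\|f_{j,N_j}\|_2\sim(N_3/N_1)^{d/2-s_3}\prod_j\|f_{j,N_j}\|_{\dot H^{s_j}} .$$
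This is summable because $s_3<d/2$.

**Necessity.** Scaling forces $s_1+s_2+s_3=d/2-2$.

For large $N$, take nonnegative bump functions of height $1$ as follows:

* $\hat f_1$ is adapted to the ball $B(Ne_1,1)$;
* $\hat f_2$ is adapted to the slab $\{(\eta_1,\eta'):|\eta_1|\le1/N,\ 1\le|\eta'|\le2\}$;
* $\hat f_3$ equals $1$ on $B(Ne_1,4)$ and is supported in $B(Ne_1,5)$.

Then $|\xi\cdot\eta|\le4$ in (9). With $I=[0,1/10]$, inequality (5) gives $N^{-1}\lesssim N^{s_1+s_3-1/2}$. Hence $s_2\le\sigma$, and by symmetry $s_1\le\sigma$.

Finally, fix a nonzero nonnegative bump $\hat f_1$, put $\hat f_2(\eta)=\hat f_1(-\eta)$, and let $I$ be a short interval around $0$. Then (9) equals $\int W\overline{\hat f_3}$, where $W$ is continuous and $W(0)\neq0$. Inequality (5) requires $|\zeta|^{-s_3}W\in L^2$, which forces $s_3<d/2$. ∎

## 4. Proof of Theorem D

From now on $d\le3$, and dyadic numbers are at least $1$. Put
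$$A_N=\{\xi:N\le\langle\xi\rangle<2N\},\qquad\|f\|_{B^s_{2,q}}=\big\|N^s\|\hat f\|_{L^2(A_N)}\big\|_{\ell^q_N},\qquad B=B^{-1/4}_{2,4}.$$
For $1\le q\le4$ we have continuous embeddings
$$H^{-1/10}\subset B^{-1/4}_{2,q}\subset B\subset H^{-3/10}.\tag{10}$$

Let $\tilde u(\xi,\lambda)$ be the space-time Fourier transform of $e^{-it\Delta}u(t)$, and set $\|u\|_{X^{s,\beta}}=\|\langle\xi\rangle^s\langle\lambda\rangle^\beta\tilde u\|_2$. The space of restrictions to $[-T,T]$ is denoted $X_T^{s,\beta}$. Note that $\iint u_1u_2\overline{u_3}$ is a constant multiple of $\Lambda(\tilde u_1,\tilde u_2,\overline{\tilde u_3})$.

Fix $b=49/100$ and write $\mathcal DG(t)=\int_0^te^{i(t-t')\Delta}G(t')\,dt'$. We use the following standard linear estimates, valid for $0<T\le1$ and $0\le\beta\le1-b$ (see [8, §2]):
$$\|e^{it\Delta}f\|_{X_T^{s,\beta}}\lesssim\|f\|_{H^s},\qquad\|\mathcal DG\|_{X_T^{s,\beta}}\lesssim T^{1-b-\beta}\|G\|_{X_T^{s,-b}} .\tag{11}$$
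Since $1-b>1/2$, we also have $X_T^{0,1-b}\subset C([-T,T];L^2)$.

### 4.1 Products with one smoother factor

**Lemma 3.** *Let $F,g,h\ge0$, with $F$ supported in $A_N$ and $g$ in $A_M$. Then, uniformly in $\tau$,*
$$\iint_{|\xi\cdot\eta-\tau|\le1}F(\xi)g(\eta)h(\xi+\eta)\,d\xi\,d\eta\lesssim\max(N,M)^{-1/2}\|F\|_2\|g\|_2\|h\|_2 .$$

*Proof.* By symmetry assume $N\ge M$. If $N=1$, use Young's inequality. If $N\ge2$ and $d=3$, integrate (8) over the levels in $[\tau-1,\tau+1]$.

If $N\ge 2$ and $d<3$, tensor $F$ and $g$ with the indicator of the unit ball of $\mathbb R^{3-d}$, and $h$ with the indicator of the ball of radius $2$. The new coordinates change $\xi\cdot\eta$ by at most $1$. So we may integrate the three-dimensional estimate (8) over $[\tau-2,\tau+2]$. ∎

**Lemma 4.** $\ \|u\bar v\|_{X^{0,-b}}+\|\bar uv\|_{X^{0,-b}}\lesssim\|u\|_{X^{-3/10,b}}\|v\|_{X^{-1/10,b}}$.

*Proof.* Let $f_j\ge0$ have unit $L^2$ norm and support in $A_{N_j}\times\{\langle\lambda\rangle\sim L_j\}$. We may assume $\max(N_1,N_2)\sim N_{\max}$, since otherwise $\Lambda(f_1,f_2,f_3)=0$.

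For $n\in\mathbb Z$, put $f_j^n(\xi)=\|f_j(\xi,\cdot)\|_{L^2[n,n+1]}$. Restrict each $f_j$ to $\lambda\in[n_j,n_j+1]$. By Cauchy–Schwarz, the $(\lambda_1,\lambda_2)$ integral in $\Lambda$ is then at most $f_1^{n_1}(\xi)f_2^{n_2}(\eta)f_3^{n_3}(\xi+\eta)$. It vanishes unless $|2\xi\cdot\eta-(n_3-n_1-n_2)|\le2$. Since $\sum_n\|f_j^n\|_2\lesssim L_j^{1/2}$, Lemma 3 gives
$$\Lambda(f_1,f_2,f_3)\lesssim N_{\max}^{-1/2}(L_1L_2L_3)^{1/2}.$$
Young's inequality gives
$$\Lambda(f_1,f_2,f_3)\lesssim N_{\max}^{3/2}L_{\min}^{1/2}\le N_{\max}^{3/2}(L_1L_2L_3)^{1/6}.$$
The geometric mean of these bounds, with weights $24/25$ and $1/25$, is
$$\Lambda(f_1,f_2,f_3)\lesssim N_{\max}^{-21/50}(L_1L_2L_3)^{1/2-1/75}.$$

By duality, we must bound $|\iint u_1u_2\overline{u_3}|$ by $\prod_j\|u_j\|_{X^{s_j,b}}$ when $(s_1,s_2,s_3)$ is a permutation of $(-\frac3{10},-\frac1{10},0)$. The frequency weights cost at most $N_{\max}^{20/50}$, and $\frac12-\frac1{75}<b$. Hence all the dyadic sums converge. ∎

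### 4.2 The product of two rough free waves

**Lemma 5.** *For $f,g\in B$, let*
$$\Phi_\tau(\eta)=\int\frac{|\hat f(\xi)|\,|\hat g(\xi+\eta)|}{\langle\xi\cdot\eta-\tau\rangle}\,d\xi .$$
*Then $\|\Phi_\tau\|_{L^2(A_M)}\lesssim(\log 2M)^{3/2}\|f\|_B\|g\|_B$, uniformly in $\tau$ and $M$. In particular, for every $\varepsilon>0$,*
$$\sup_\tau\|\langle\eta\rangle^{-\varepsilon}\Phi_\tau\|_2\lesssim\|f\|_B\|g\|_B.$$

*Proof.* Normalise $\|f\|_B=\|g\|_B=1$. Fix $\tau$ and $M$, and put $\ell=\log 2M$. All norms in $\eta$ are taken over $A_M$. Let $\Phi^N$ be the contribution of $\xi\in A_N$ to $\Phi_\tau$.

Let $J$ be an interval of length $O(M^2)$, and let $F,h\ge0$ with $F$ supported in $A_N$. Cutting $J$ into unit intervals and using Lemma 3, we get
$$\Big\|\int F(\xi)h(\xi+\eta)\frac{1_J(\xi\cdot\eta)}{\langle\xi\cdot\eta-\tau\rangle}\,d\xi\Big\|_2\lesssim\ell\,\max(N,M)^{-1/2}\|F\|_2\|h\|_2 .\tag{12}$$

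*Step 1: the range $N<100M$.* Here $|\xi\cdot\eta|\lesssim M^2$ and $|\xi+\eta|\lesssim M$. So (12) gives $\|\Phi^N\|_2\lesssim\ell M^{-1/2}N^{1/4}M^{1/4}$. These terms sum to $O(\ell)$.

*Step 2: two bounds for $N\ge100M$.* Put
$$c_N=N^{-1/2}\|\hat f\|_{L^2(A_N)}\|\hat g\|_{L^2(A_{N/2}\cup A_N\cup A_{2N})}.$$
This is a product of two $\ell^4$ sequences, so $\sum_Nc_N^2\lesssim1$.

Tile $\mathbb R^d$ by cubes $Q$ of side $M$, and keep those that meet $A_N$. Their centres satisfy $|\xi_Q|\sim N$. Let $\Phi^{N,Q}$ be the contribution of $\xi\in Q\cap A_N$, and put
$$m_Q=\|\hat f\|_{L^2(Q\cap A_N)}\|\hat g\|_{L^2(5Q)},\qquad D_Q(\eta)=\langle\xi_Q\cdot\eta-\tau\rangle .$$
Cauchy–Schwarz gives $\sum_Qm_Q\lesssim N^{1/2}c_N$. For $\xi\in Q$ and $\eta\in A_M$, we have $\xi+\eta\in5Q$ and
$$\big|\langle\xi\cdot\eta-\tau\rangle-D_Q(\eta)\big|\le2M^2.\tag{13}$$

Where $D_Q\ge4M^2$, (13) gives $\Phi^{N,Q}\le2m_Q/D_Q$. Integrating first in the direction of $\xi_Q$, and using $d\le3$,
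$$\int_{A_M\cap\{D_Q\ge4M^2\}}D_Q^{-2}\,d\eta\lesssim M^{d-1}N^{-1}M^{-2}\le N^{-1}.$$
Where $D_Q<4M^2$, we have $|\xi\cdot\eta-\tau|\le6M^2$, so (12) applies. Together these give $\|\Phi^{N,Q}\|_2\lesssim\ell N^{-1/2}m_Q$. Summing over $Q$,
$$\|\Phi^N\|_2\lesssim\ell\,c_N .\tag{14}$$

By (13) we also have $\Phi^{N,Q}\le3M^2m_Q/D_Q$ on all of $A_M$. For $1<p<\infty$, $\|1/D_Q\|_p\lesssim(M^2/N)^{1/p}$. Hence
$$\|\Phi^N\|_p\lesssim M^4N^{1/2-1/p}c_N .\tag{15}$$

*Step 3: almost orthogonality.* Let $100M\le N\le N'$. We apply (14) to both factors, or else (15) with $p=3$ for $\Phi^N$ and $p=3/2$ for $\Phi^{N'}$. This yields
$$\int_{A_M}\Phi^N\Phi^{N'}\,d\eta\lesssim c_Nc_{N'}\min\big(\ell^2,\ M^8(N/N')^{1/6}\big).$$
Since $\sum_{j\ge0}\min(\ell^2,M^82^{-j/6})\lesssim\ell^3$, Schur's test gives
$$\Big\|\sum_{N\ge100M}\Phi^N\Big\|_2^2\lesssim\ell^3\sum_Nc_N^2\lesssim\ell^3 .$$
With Step 1, this proves the lemma. ∎

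**Lemma 6.** *For every $\varepsilon>0$, the map $Y(f,g)=\mathcal D\big(\overline{e^{it\Delta}f}\;e^{it\Delta}g\big)$ extends from Schwartz functions to a bounded sesquilinear map*
$$B\times B\to C([-1,1];H^{-\varepsilon})\cap X_1^{-\varepsilon,b}.$$

*Proof.* For Schwartz $f,g$, the spatial Fourier transform of $e^{-it\Delta}Y(f,g)(t)$ is
$$(2\pi)^{-d/2}\int\overline{\hat f(\xi)}\,\hat g(\xi+\eta)\,k(t,\xi\cdot\eta)\,d\xi,\qquad k(t,a)=\int_0^te^{-2it'a}\,dt' .$$
For $|t|\le2$ we have $|k(t,a)|\lesssim\langle a\rangle^{-1}$. The transform is thus $O(\Phi_0(\eta))$, and Lemma 5 gives the bound in $C([-1,1];H^{-\varepsilon})$.

Take $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The time Fourier transforms of $\psi k$ and $\psi'k$ are $O(\langle a\rangle^{-1})$, and $\partial_t(\psi k)=\psi'k+\psi e^{-2ita}$. Therefore
$$|\mathcal F_t(\psi k)(\lambda,a)|\lesssim\langle\lambda\rangle^{-1}\big(\langle a\rangle^{-1}+\langle a+\lambda/2\rangle^{-1}\big).$$
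It follows that
$$|\widetilde{\psi Y}(\eta,\lambda)|\lesssim\langle\lambda\rangle^{-1}\big(\Phi_0(\eta)+\Phi_{-\lambda/2}(\eta)\big).$$
Lemma 5 is uniform in $\tau$, and $\langle\lambda\rangle^{b-1}\in L^2(\mathbb R)$ because $b<1/2$. This gives the bound in $X_1^{-\varepsilon,b}$. Finally, Schwartz functions are dense in $B$. ∎

### 4.3 Conclusion of the proof

Let $z=e^{it\Delta}u_0$ and $u=z+w$. Duhamel's formula for (3) reads
$$w=\Gamma w:=-iY(u_0,u_0)-i\mathcal D\big(z\bar w+\bar zw+w\bar w\big).\tag{16}$$
By a solution we mean a solution of (16), with the products defined by the continuous extensions in Lemmas 4 and 6.

**Existence.** Let $Z=X_T^{-1/10,b}$ with $T\le1$. By (10) and (11), $\|z\|_{X_T^{-3/10,b}}\lesssim R$. Lemmas 4 and 6, together with (11) for $\beta=b$, give
$$\|\Gamma w\|_Z\le CR^2+CT^{1/50}(R+\|w\|_Z)\|w\|_Z,$$
$$\|\Gamma w-\Gamma w'\|_Z\le CT^{1/50}(R+\|w\|_Z+\|w'\|_Z)\|w-w'\|_Z .$$
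For small $T=T(R)$, the map $\Gamma$ is a contraction on the ball of radius $2CR^2$ in $Z$. The same estimates show that the fixed point is a Lipschitz function of $u_0\in B$.

**Assertions 1 and 2.** By Lemma 4 and (11) with $\beta=1-b$,
$$w+iY(u_0,u_0)\in X_T^{0,1-b}\subset C([-T,T];L^2),\tag{17}$$
again with Lipschitz dependence on $u_0$. Together with Lemma 6, this proves assertion 1. Assertion 2 follows from (10), because $e^{it\Delta}$ is a strongly continuous group of isometries on $B^{-1/4}_{2,q}$.

For Schwartz data, (17) shows that $u\in X_T^{0,1-b}$, so $u$ is the usual $L^2$ solution. Our solution map is therefore the unique continuous extension of the usual one.

**Uniqueness.** Let $w,w'\in Z$ solve (16), with no restriction on their size. The difference estimate shows that they agree near $t=0$. By (17), $w-w'$ is continuous in $L^2$ and satisfies Duhamel's formula starting from any time at which it vanishes. The same estimate, translated in time, extends the agreement in steps of fixed length. Hence $w=w'$ on $[-T,T]$.

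**Assertion 3.** Let $d=3$ and $u_0\in H^{-1/4}$. By (17), it suffices to show that $Y(u_0,u_0)$ is continuous in $L^2$. Theorem C at the boundary point $(s_1,s_2,s_3)=(-\frac14,0,-\frac14)$ gives, by duality,
$$\sup_t\|Y(f,g)(t)\|_2\lesssim\|f\|_{\dot H^{-1/4}}\|g\|_{\dot H^{-1/4}} .$$
By density, $Y(f,g)\in C([-1,1];L^2)$ for all $f,g\in\dot H^{-1/4}$.

Split $u_0=f+f'$ at frequency $1$, so that $f\in\dot H^{-1/4}$ and $f'\in L^2$. The term $Y(f,f)$ has just been treated. The three terms involving $f'$ lie in $X_1^{0,1-b}$, by Lemma 4 and (11). This completes the proof of Theorem D. ∎
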